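\documentclass{amsart}
\usepackage{amssymb,enumerate,geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\MI}{\mathcal I}
\newcommand{\MGIG}{\mathrm{MGIG}}
\newcommand{\eps}{\varepsilon}
\newcommand{\eqd}{\stackrel{d}{=}}
\newcommand{\en}{\mathsf e}
\newcommand{\g}{\mathfrak g}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title[Marginal laws characterize GIG random matrices]
{Marginal laws characterize GIG random matrices\\ in the Yang-Baxter extension\\ of the Matsumoto-Yor property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X,Y$ be independent positive definite random matrices and let $(U,V)$ be their image under the matrix Yang-Baxter map $\phi^{(\alpha,\beta)}$, where $\alpha,\beta>0$ are distinct. Letac, Piccioni and Weso\l owski proved that if $U,V$ are independent and the densities are positive and twice differentiable, then the laws are matrix GIG. We show that independence of $U$ and $V$ need not be assumed. For arbitrary laws of $X$ and $Y$, it follows as soon as $U$ is distributed as a congruent image of $X$, and $V$ as a congruent image of $Y$. If one of the two laws is not singular, this condition on the marginals characterizes the matrix GIG pairs. We also prove that these pairs attract, in total variation, all non-singular pairs of finite energy under iteration of the map on marginals. The first two results extend to $\alpha\beta=0$ under a logarithmic moment condition.
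\end{abstract}
\maketitle

\section{{\bf INTRODUCTION}}

Fix $r\ge1$. Let $\Omega$ be the space of real symmetric $r\times r$ matrices, of dimension $n=r(r+1)/2$, with $\langle x,y\rangle=\tr(xy)$, and let $\Omega_+$ be its positive definite cone. The measure $m(dx)=(\det x)^{-(r+1)/2}dx$ on $\Omega_+$ is invariant under the maps
\begin{equation}\label{iso}
x\mapsto gxg^T,\qquad x\mapsto gx^{-1}g^T,\qquad g\in GL_r(\mathbb R).
\end{equation}
Two laws on $\Omega_+$ are \emph{of the same type} if one of these maps carries one to the other. A law is \emph{non-singular} if its absolutely continuous component is not zero. For $\lambda\in\mathbb R$ and $a,b\in\Omega_+$, the matrix generalized inverse Gaussian law $\MGIG(\lambda,a,b)$ is the probability measure proportional to
$$
(\det x)^\lambda\, e^{-\langle a,x\rangle-\langle b,x^{-1}\rangle}\,m(dx).
$$
For $\lambda<-(r-1)/2$ we also allow $a=0$, which gives an inverse Wishart law.

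\bigskip
For distinct $\alpha,\beta\ge0$ consider the map $\phi=\phi^{(\alpha,\beta)}$ of $\Omega_+^2$ given by
\begin{equation}\label{phi}
(u,v)=\phi(x,y)=\left(y(I+\alpha xy)^{-1}(I+\beta xy),\ x(I+\beta yx)^{-1}(I+\alpha yx)\right).
\end{equation}
By symmetry we assume $\alpha>\beta\ge0$. Throughout, $X\sim\mu$ and $Y\sim\nu$ are independent $\Omega_+$-valued random matrices and $(U,V)=\phi(X,Y)$. We call $(\mu,\nu)$ an \emph{MGIG pair} if
\begin{equation}\label{pair}
\mu=\MGIG(\lambda,\alpha a,b),\qquad \nu=\MGIG(\lambda,\beta b,a)
\end{equation}
for some $\lambda$ and some $a,b\in\Omega_+$. For such a pair Letac and Weso\l owski \cite{LW24} showed that
\begin{equation}\label{direct}
(U,V)\sim\MGIG(\lambda,\alpha b,a)\otimes\MGIG(\lambda,\beta a,b).
\end{equation}

\bigskip
For $\beta=0$, after inverting $Y$ and $V$, this is the Matsumoto-Yor property \cite{MY,LW00}. Its matrix converse was proved in \cite{LW00} for positive $C^2$ densities, and in \cite{Kol} for positive continuous ones. For $r=1$ and $\beta>0$ the property was found by Croydon and Sasada \cite{CS} in their study of the discrete Korteweg-de Vries equation, and $\phi$ is the Yang-Baxter map $H_{III,B}$, see \cite{SU}. The converse in that case is due to Bao and Noack \cite{BN} for smooth densities, and to \cite{LW24} for all non-Dirac laws. The matrix converse is the main result of Letac, Piccioni and Weso\l owski.

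\begin{theorem}[\cite{LPW}]\label{old}
If $X,Y$ have strictly positive twice differentiable densities on $\Omega_+$ and $U,V$ are independent, then $(\mu,\nu)$ is an MGIG pair.
\end{theorem}

All these converses assume that $U$ and $V$ are independent, as does the Kac-Bernstein characterization of the normal law. Our aim is to replace this assumption by one on the separate laws of $U$ and $V$, in the spirit of P\'olya's characterization \cite{Pol}. Write $T(\mu,\nu)$ for the pair formed by the law of $U$ and the law of $V$, and put
$$
(\mu_k,\nu_k)=T^k(\mu,\nu).
$$
Thus the dependence created by $\phi$ is discarded at each step. Only in the boundary case $\beta=0$ will we need the condition
\begin{equation}\label{log}
\E\log^+\tr X+\E\log^+\tr Y<\infty .
\end{equation}

\begin{theorem}\label{main}
Let $\mu,\nu$ be arbitrary laws on $\Omega_+$; if $\beta=0$, assume \eqref{log}. Then $U$ and $V$ are independent if and only if, for some $p\ge1$, $\mu_p$ is of the type of $\mu$ and $\nu_p$ is of the type of $\nu$. In particular, $U\eqd X$ and $V\eqd Y$ imply that $U$ and $V$ are independent.
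\end{theorem}

The proof is in Section 2. In Section 3 we deduce the following strengthening of Theorem \ref{old}.

\begin{theorem}\label{char}
Assume that at least one of $\mu,\nu$ is non-singular. If $r=1$ and $\beta>0$, it suffices to assume that neither is a Dirac mass. The following are equivalent, where for $\beta=0$ condition \eqref{log} is added to {\rm(ii)} and {\rm(iii)}:
\begin{enumerate}[{\rm(i)}]
\item $(\mu,\nu)$ is an MGIG pair;
\item $U\eqd g_1Xg_1^T$ and $V\eqd g_2Yg_2^T$ for some $g_1,g_2\in GL_r(\mathbb R)$;
\item for some $p\ge1$, $\mu_p$ is of the type of $\mu$ and $\nu_p$ is of the type of $\nu$;
\item $U$ and $V$ are independent.
\end{enumerate}
\end{theorem}

So the MGIG pairs are the only non-singular periodic points of $T$. They are also attracting. This is the content of the next result, an analogue of Prokhorov's central limit theorem in total variation \cite{Pro}, which is proved in the Appendix.

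\begin{theorem}\label{clt}
Let $\beta>0$ and $\E\tr(X+X^{-1}+Y+Y^{-1})<\infty$. Then $(\mu_{2k},\nu_{2k})$ converges in total variation to an MGIG pair if and only if some $\mu_k$ or $\nu_k$ is non-singular. The limit gives the same expectations as $(\mu,\nu)$ to $\alpha X+Y^{-1}$, $X^{-1}+\beta Y$ and $\log\det(XY)$.
\end{theorem}

\begin{remark}
For laws with densities of finite entropy $h$, Theorem \ref{main} is Boltzmann's argument: $\phi$ preserves $m\otimes m$, so the mutual information of $U,V$ equals $h(U)+h(V)-h(X)-h(Y)$. For general laws, preservation of volume is not enough. Take $x,y\in\mathbb R^2$ and the volume preserving map
$$
u=\left(\tfrac{x_1+y_1}2,\ x_2+y_2\right),\qquad v=\left(\tfrac{x_1-y_1}2,\ x_2-y_2\right).
$$
If $X_1,Y_1$ are independent standard Cauchy variables and $X_2=Y_2=0$, then both marginals are preserved, but $U$ and $V$ are dependent. Our proof uses a finer property of $\phi$: after suitable rescaling, its differential at each point is an orthogonal involution.
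\end{remark}

\section{{\bf FROM MARGINAL LAWS TO INDEPENDENCE}}

We write $H$ for Shannon entropy, $D$ for relative entropy and $\MI$ for mutual information. We use the chain rule, data processing, Pinsker's inequality and lower semicontinuity of $\MI$ under weak convergence, see \cite{PW}. We also use Gibbs' inequality $H(N)\le\E\,w(N)+\log\sum_je^{-w(j)}$ for discrete $N$, and its conditional version. The constant $C$ may change from line to line. The proof of Theorem \ref{main} has five parts.

\subsection{The map and its differential.}
For invertible $g$,
\begin{equation}\label{equiv}
\phi(gxg^T,g^{-T}yg^{-1})=(g^{-T}ug^{-1},gvg^T),
\end{equation}
and this action makes any pair $(x,y)$ diagonal. For a diagonal pair put $t_i=x_iy_i$, $A_i=1+\alpha t_i$ and $B_i=1+\beta t_i$. Then $u,v$ are diagonal, with $u_i=y_iB_i/A_i$ and $v_i=x_iA_i/B_i$. It follows that $\phi$ is an involution of $\Omega_+^2$, that $\det(uv)=\det(xy)$, and that
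\begin{equation}\label{cons}
\begin{aligned}
\alpha u-\beta y&=x^{-1}-v^{-1}=(\alpha-\beta)(y^{-1}+\alpha x)^{-1},\\
u^{-1}-y^{-1}&=\alpha x-\beta v=(\alpha-\beta)(x^{-1}+\beta y)^{-1}.
\end{aligned}
\end{equation}

Give $\Omega_+$ the Riemannian metric $\tr(x^{-1}dx\,x^{-1}dx)$ and $\Omega_+^2$ the product metric, and denote distances by $d$. The maps \eqref{iso} are isometries and $m$ is a multiple of the volume. At a diagonal point put $\xi_{ij}=dx_{ij}/\sqrt{x_ix_j}$, and define $\eta,\xi',\eta'$ in the same way from $y,u,v$. Differentiating the first line of \eqref{cons} gives
\begin{equation}\label{diff}
\xi'_{ij}=-c_{ij}\xi_{ij}+\sigma_{ij}\eta_{ij},\qquad
\eta'_{ij}=\tau_{ij}\xi_{ij}+c_{ij}\eta_{ij},
\end{equation}
where, with $\Pi_{ij}=\sqrt{A_iA_jB_iB_j}$,
$$
c_{ij}=\frac{(\alpha-\beta)\sqrt{t_it_j}}{\Pi_{ij}},\quad
\sigma_{ij}=\frac{1+\beta(t_i+t_j)+\alpha\beta t_it_j}{\Pi_{ij}},\quad
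\tau_{ij}=\frac{1+\alpha(t_i+t_j)+\alpha\beta t_it_j}{\Pi_{ij}}.
$$
These numbers are positive. Expanding $\Pi_{ij}^2=(A_iB_j)(A_jB_i)$ gives
\begin{equation}\label{det}
c_{ij}^2+\sigma_{ij}\tau_{ij}=1 .
\end{equation}
Hence $\phi$ preserves $m\otimes m$, and the four \emph{partial maps} $x\mapsto u$, $x\mapsto v$, $y\mapsto u$, $y\mapsto v$ are local diffeomorphisms. They are also injective. Indeed, by \eqref{equiv} the fixed variable may be taken to be $I$, and then the map applies a strictly monotone function to the eigenvalues.

Put
$$
\ell(x,y)=d(u,y)=d(v,x)=\Big(\sum_i\log^2(A_i/B_i)\Big)^{1/2}.
$$
Then $\ell\circ\phi=\ell$. Also $\ell$ is Lipschitz, since moving $x$ or $y$ by a distance $\delta$ changes the ordered $t_i$ by factors at most $e^\delta$. From $\sigma_{ij}\le\tau_{ij}\le A_iA_j/\Pi_{ij}\le e^\ell$ we get
\begin{equation}\label{lip}
\|\phi'\|\le2e^\ell .
\end{equation}
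For $\beta>0$ the function $\ell$ is bounded. For $\beta=0$ it is integrable under \eqref{log}, and \eqref{log} passes to $U\le Y$ and $V=X+\alpha XYX$. So in Theorem \ref{main}, $\ell$ is integrable for every $\mu_k\otimes\nu_k$.

\subsection{A substitute for entropy.}
Let $Z$ take values in $\Omega_+$, in $\Omega_+^2$ or in a Euclidean space, and let $K$ be a discrete function of $Z$. For $0<\eps\le1$ define the rate-distortion functional
$$
R_\eps(Z|K)=\inf\left\{\MI(Z;\hat Z|K)+\eps^{-2}\,\E\,d(Z,\hat Z)^2\right\}.
$$
The infimum is over all $\hat Z$ in the same space, jointly distributed with $Z$. The second term is called the distortion. For constant $K$ we write $R_\eps(Z)$. In general $R_\eps(Z|K)$ is the average of $R_\eps$ over the conditional laws of $Z$ given $K$. It is finite if the level sets of $K$ have uniformly bounded diameters.

\begin{lemma}\label{rd}
\begin{enumerate}[{\rm(a)}]
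\item $R_{\eps/2}(Z|K)\le R_\eps(Z|K)+C$, where $C$ depends only on the space. Consequently, if $R_\eps(Z|K)<\infty$ and $\eps\le1/2$, every $\hat Z$ within $1$ of the infimum has distortion at most $C$, and multiplying the distortion by $1+\delta$ raises the infimum by at most $C\delta$.
\item If all terms are finite, then $R_\eps(Z_1)+R_\eps(Z_2)-\MI(Z_1;Z_2)\le R_\eps(Z_1,Z_2)\le R_\eps(Z_1)+R_\eps(Z_2)$.
\item Let $L$ be another discrete function of $Z$. If $R_\eps(Z|K)$, $H(K|L)$ and $H(L|K)$ are finite, then $R_\eps(Z|K)-R_\eps(Z|L)\to H(L|K)-H(K|L)$ as $\eps\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $N$ be a point nearest to $Z$ in a maximal $\eps$-separated set. By comparison of volumes, a ball of radius $j\eps$, $j\ge1$, contains at most $e^{Cj}$ points of this set. Gibbs' inequality gives
$$
H(N|\hat Z)\le C+C\eps^{-1}\E\,d(N,\hat Z)\le C'+\eps^{-2}\E\,d(Z,\hat Z)^2 .
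$$
Since $\MI(Z;N|K)\le\MI(Z;\hat Z|K)+H(N|\hat Z)$ and $d(Z,N)\le\eps$, the first claim follows. If $\hat Z$ is within $1$ of the infimum, testing $R_{2\eps}$ on it shows that three quarters of its distortion is at most $R_\eps+1-R_{2\eps}\le C$. The last claim follows by testing on such $\hat Z$.

(b) For any $\hat Z=(\hat Z_1,\hat Z_2)$ the chain rule gives
\begin{equation}\label{low}
\MI(Z_1,Z_2;\hat Z)\ge\MI(Z_1;\hat Z_1)+\MI(Z_2;\hat Z_2)-\MI(Z_1;Z_2).
\end{equation}
Say that $\hat Z_1,\hat Z_2$ are \emph{drawn separately} if, given $(Z_1,Z_2)$, they are independent and the law of $\hat Z_i$ depends only on $Z_i$. In that case
\begin{equation}\label{up}
\MI(Z_1,Z_2;\hat Z)=\MI(Z_1;\hat Z_1)+\MI(Z_2;\hat Z_2)-\MI(\hat Z_1;\hat Z_2).
\end{equation}
These two relations give (b).

(c) Comparing both $K$ and $L$ with $(K,L)$, we may assume that $K$ is a function of $L$. Then
$$
\MI(Z;\hat Z|K)=\MI(L;\hat Z|K)+\MI(Z;\hat Z|L),
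$$
so the difference in (c) lies in $[0,H(L|K)]$. If $\hat Z$ is within $\eps$ of $R_\eps(Z|K)$, the difference is at least $\MI(L;\hat Z|K)-\eps$. By (a), $\hat Z\to Z$ in probability. Lower semicontinuity and Fatou's lemma give $\liminf\MI(L;\hat Z|K)\ge\MI(L;Z|K)=H(L|K)$.
\end{proof}

\subsection{Laws concentrated near a point.}
The next lemma takes the place of the identity $h(U,V)=h(X,Y)$.

\begin{lemma}\label{local}
For every $z_0\in\Omega_+^2$ and $\theta>0$ there is a neighbourhood $O$ of $z_0$ with the following property. If $X,Y$ are independent, $(X,Y)\in O$ a.s.\ and $J=\MI(U;V)<\infty$, then
$$
\liminf_{\eps\to0}\,\left[R_\eps(U,V)-R_\eps(X,Y)\right]\ge-\theta .
$$
\end{lemma}

\begin{proof}
By \eqref{equiv} we may take $z_0$ diagonal. Identify $\Omega$ with $\mathbb R^n$ by listing the entries $i\le j$, the off-diagonal ones multiplied by $\sqrt2$. Products of vectors below are coordinatewise. Put $s=\sqrt{\sigma\tau}$ and $\kappa=\sqrt{\sigma/\tau}$, computed at $z_0$. Use $\xi,\kappa\eta,\xi',\kappa\eta'$ as affine coordinates for $X,Y,U,V$, centred at $z_0$ and $\phi(z_0)$. By \eqref{diff} and \eqref{det}, the differential of $\phi$ at $z_0$ and its inverse are both equal to
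$$
S(e_1,e_2)=(-ce_1+se_2,\ se_1+ce_2),\qquad c,s\in(0,1)^n,\quad c^2+s^2=\mathbf 1 .
$$
For $q\in(0,\infty)^n$ let $|e|_q^2=\sum_i q_ie_i^2$. At the base points the Riemannian norm is $|\cdot|_{\mathbf 1}$ for both $X$ and $U$, and it is $|\cdot|_{q^*}$, $q^*=\kappa^{-2}$, for both $Y$ and $V$.

For $W\in\{X,Y,U,V\}$ let $F_W(q)$ be $R_\eps(W)$ computed in $(\mathbb R^n,|\cdot|_q)$. As an infimum of nondecreasing affine functions, $F_W$ is nondecreasing and concave. By Lemma \ref{rd}(a), $F_W(4q)\le F_W(q)+C$. Hence the functions $F_W-F_W(\mathbf 1)$, for all laws of bounded support and all $\eps$, form a precompact family for locally uniform convergence.

\emph{Two inequalities.} Suppose that $(X,Y)$ stays within a small distance $\delta$ of $z_0$. Fix $q,q'$ and put $\bar q=c^2q+s^2q'$ and $\bar q'=s^2q+c^2q'$. We claim that, as $\eps\to0$,
\begin{align}
F_X(q)+F_Y(q')&\le F_U(\bar q)+F_V(\bar q')-J+C\delta+o(1),\label{A}\\
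F_U(q)+F_V(q')-J&\le F_X(\bar q)+F_Y(\bar q')+C\delta+o(1),\label{B}
\end{align}
where $C$ depends on $q,q',z_0$ but not on the laws.

Choose $\hat U$ within $\delta$ of $F_U(\bar q)$ and put $e_1=(U-\hat U)/\eps$, so that $\E|e_1|^2\le C$. Let $N=\lfloor e_1\rfloor\mathbf 1_{\{|e_1|>M\}}\in\mathbb Z^n$. Since $\E|N|\le C/M$, Gibbs' inequality gives $H(N)\le\delta$ for a large $M$ that does not depend on $\eps$. Replacing $\hat U$ by $\hat U+\eps N$ raises the information by at most $\delta$ and, for large $M$, does not raise the distortion. Replacing it next by $\E(U|\hat U)$ raises neither term. So, within $2\delta$ of the infimum, we may assume
$$
|e_1|\le2M,\qquad \E|e_1|^2\le C,\qquad \E(e_1|\hat U)=0 .
$$
In particular $\hat U$ lies in the closed convex hull of the support of $U$. Choose $\hat V$ and $e_2$ likewise for $F_V(\bar q')$, and draw $\hat U,\hat V$ separately. By data processing and lower semicontinuity, $\MI(\hat U;\hat V)\to J$.

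Let $P$ be the law of $(U,V,\hat U,\hat V)$. Let $\tilde P$ be obtained by keeping the law of $(\hat U,\hat V)$ and then drawing $U$ and $V$ independently, from their conditional laws given $\hat U$ and given $\hat V$ respectively. The chain rule gives
$$
D(P\|\tilde P)=\MI(U,\hat U;V,\hat V)-\MI(\hat U;\hat V)=J-\MI(\hat U;\hat V)\to0 .
$$
The vector $e_1e_2$ is bounded by $4M^2$ under both laws and has mean zero under $\tilde P$. By Pinsker's inequality, $\E\,e_1e_2\to0$.

Now put $(\hat X,\hat Y)=\phi(\hat U,\hat V)$. By the mean value theorem, $(X-\hat X,Y-\hat Y)/\eps$ differs from $S(e_1,e_2)$ by at most $C\delta(|e_1|+|e_2|)$. Moreover,
$$
|{-ce_1}+se_2|_q^2+|se_1+ce_2|_{q'}^2=|e_1|_{\bar q}^2+|e_2|_{\bar q'}^2+2\sum_ic_is_i(q_i'-q_i)e_{1i}e_{2i},
$$
and the mean of the last sum tends to $0$. By \eqref{low}, \eqref{up} and bijectivity of $\phi$,
$$
\MI(X;\hat X)+\MI(Y;\hat Y)\le\MI(U;\hat U)+\MI(V;\hat V)-\MI(\hat U;\hat V).
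$$
This proves \eqref{A}. The proof of \eqref{B} is the same with the pairs exchanged. There $e_1,e_2$ are independent, so the cross term has mean zero, and $J$ enters through \eqref{low}.

\emph{Passing to the limit.} Suppose that the lemma is false. Then there are admissible pairs $(X,Y)$, indexed by $k$, with $\delta_k\to0$, such that for each $k$
\begin{equation}\label{bad}
R_\eps(U,V)-R_\eps(X,Y)<-\theta
\end{equation}
holds for arbitrarily small $\eps$. Fix a dense sequence of points $(q,q')$ that starts with $(\mathbf 1,\mathbf 1)$. Choose $\eps_k\to0$ satisfying \eqref{bad}, so small that the terms $o(1)$ in \eqref{A} and \eqref{B} are below $1/k$ for the first $k$ points. Taking $q=q'=\mathbf 1$ gives
\begin{equation}\label{base}
F_U(\mathbf 1)+F_V(\mathbf 1)-J-F_X(\mathbf 1)-F_Y(\mathbf 1)\to0 .
\end{equation}
Along a subsequence, $F_W-F_W(\mathbf 1)$ converges to a concave function $f_W$, and for all $q,q'$
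$$
f_X(q)+f_Y(q')\le f_U(\bar q)+f_V(\bar q'),\qquad f_U(q)+f_V(q')\le f_X(\bar q)+f_Y(\bar q').
$$
For $q=q'$ we have $\bar q=\bar q'=q$, so both are equalities. Therefore, wherever the four functions are differentiable,
\begin{align*}
\nabla f_X&=c^2\nabla f_U+s^2\nabla f_V,&\nabla f_Y&=s^2\nabla f_U+c^2\nabla f_V,\\
\nabla f_U&=c^2\nabla f_X+s^2\nabla f_Y,&\nabla f_V&=s^2\nabla f_X+c^2\nabla f_Y .
\end{align*}
Thus $\nabla(f_X-f_Y)=(c^2-s^2)^2\,\nabla(f_X-f_Y)$. Since $|c_i^2-s_i^2|<1$, the four gradients coincide almost everywhere. The four functions are locally Lipschitz and vanish at $\mathbf 1$, so they are equal. With \eqref{base} this yields
\begin{equation}\label{end}
F_U(\mathbf 1)+F_V(q^*)-J-F_X(\mathbf 1)-F_Y(q^*)\to0 .
\end{equation}

Each $F_W$ in \eqref{end} differs from the Riemannian $R_\eps(W)$ by $O(\delta_k)$. Indeed, in either metric $\hat W$ may be confined to a ball of radius $C\delta_k$ around the base point, by replacing any farther value with the base point. On this ball the two distances agree up to a factor $1+O(\delta_k)$, and Lemma \ref{rd}(a) applies. By Lemma \ref{rd}(b), \eqref{end} now contradicts \eqref{bad}.
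\end{proof}

\subsection{Entropy production for arbitrary laws.}
Call a countable Borel partition of $\Omega_+$ \emph{regular} if its cells have diameter at most $1$ and, for some $C$, every ball of any radius $\rho$ meets at most $Ce^{C\rho}$ cells. Voronoi partitions of maximal separated sets give regular partitions of arbitrarily small mesh. Isometries preserve regularity.

For a discrete variable $K$ with mass function $p_K$ put $\pi(K)=-\log p_K(K)$. If $H(K|L)$ and $H(L|K)$ are finite, then $\pi(K)-\pi(L)$ is integrable and
\begin{equation}\label{pi}
\E[\pi(K)-\pi(L)]=H(K|L)-H(L|K),
\end{equation}
even when $H(K)=H(L)=\infty$. By Gibbs' inequality, both conditional entropies are finite when $K$ and $L$ are the cells of $W$ and $W'$ in two regular partitions and $\E\,d(W,W')<\infty$.

\begin{proposition}\label{prod}
Assume $\E\,\ell(X,Y)<\infty$. For each $W\in\{X,Y,U,V\}$ choose a regular partition and let $K_W$ be the cell containing $W$. Then
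\begin{align*}
\Delta_\eps={}&\E[\pi(K_U)-\pi(K_Y)]+\E[\pi(K_V)-\pi(K_X)]\\
&+R_\eps(U|K_U)+R_\eps(V|K_V)-R_\eps(X|K_X)-R_\eps(Y|K_Y)
\end{align*}
is finite, and $\liminf_{\eps\to0}\Delta_\eps\ge\MI(U;V)\in[0,\infty]$.
\end{proposition}

\begin{proof}
Finiteness follows from $d(U,Y)=d(V,X)=\ell$. Put $K=(K_X,K_Y)$ and $K'=(K_U,K_V)$. Let $L$ be the pair of cells of $X$ and $Y$ in a regular partition of small mesh. Each of $K,K',L$ has finite entropy given any other. Each is a function of $(X,Y)$, and also of $(U,V)$.

Let $J_0=\MI(K_U;K_V)=\E[\pi(K_U)+\pi(K_V)-\pi(K')]$. Since $\pi(K)=\pi(K_X)+\pi(K_Y)$, the number $J_0$ is finite and the first line of $\Delta_\eps$ equals $\E[\pi(K')-\pi(K)]+J_0$.

Draw $\hat U,\hat V$ separately, within $\eps$ of $R_\eps(U|K_U)$ and $R_\eps(V|K_V)$. Put $J_\eps=\MI(\hat U,K_U;\hat V,K_V)$. The chain rule gives
$$
\MI(U;\hat U|K_U)+\MI(V;\hat V|K_V)=\MI(U,V;\hat U,\hat V|K')+J_\eps-J_0 .
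$$
By Lemma \ref{rd}(a) and lower semicontinuity, $\liminf J_\eps\ge\MI(U;V)$. By Lemma \ref{rd}(b), $R_\eps(X|K_X)+R_\eps(Y|K_Y)=R_\eps(X,Y|K)$. Using Lemma \ref{rd}(c) and \eqref{pi} in the second step, we obtain
\begin{align}
\Delta_\eps&\ge J_\eps+\E[\pi(K')-\pi(K)]+R_\eps(U,V|K')-R_\eps(X,Y|K)-2\eps\nonumber\\
&=J_\eps+R_\eps(U,V|L)-R_\eps(X,Y|L)+o(1).\label{red}
\end{align}

Consider one cell $Q$ of $L$, and let $\ell_Q=\sup_Q\ell$. For $z,z'\in\bar Q$ we have
$$
d(z,z')\le Ce^{\ell_Q}d(\phi z,\phi z').
$$
This is trivial if $d(\phi z,\phi z')>1$. Otherwise it follows from \eqref{lip} along the geodesic joining $\phi z$ and $\phi z'$. Given an approximation $\hat W$ of $\phi(Z)$, where $Z\in Q$, take $\hat Z\in\bar Q$ with $\phi(\hat Z)$ nearest to $\hat W$. Then $d(Z,\hat Z)\le2Ce^{\ell_Q}d(\phi Z,\hat W)$. Iterating Lemma \ref{rd}(a), we get for the conditional law on $Q$
\begin{equation}\label{crude}
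R_\eps(U,V)-R_\eps(X,Y)\ge-C(1+\ell_Q),
\end{equation}
where $C$ depends neither on $Q$, nor on the mesh, nor on $\eps$. Since $\ell_Q\le\ell+C$ on $Q$, this bound is integrable. If $\MI(U;V)=\infty$, the proposition follows from \eqref{red}.

Let $\MI(U;V)<\infty$. Given a cell $Q$ of positive probability, $X$ and $Y$ are still independent. The conditional mutual information of $U,V$ is finite, being at most $(\MI(U;V)+\log2)/\mathbb P((X,Y)\in Q)$. Fix $\theta>0$ and a compact set $\Gamma\subset\Omega_+^2$. For small enough mesh, every cell that meets $\Gamma$ lies in one of the neighbourhoods of Lemma \ref{local}. Use that lemma on these cells and \eqref{crude} on the others. By Fatou's lemma,
$$
\liminf\Delta_\eps\ge\MI(U;V)-\theta-C\,\E\big[(1+\ell(X,Y))\mathbf 1_{\{(X,Y)\notin\Gamma\}}\big].
$$
Let $\theta\to0$ and $\Gamma\uparrow\Omega_+^2$.
\end{proof}

\subsection{End of the proof of Theorem \ref{main}.}
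If $U,V$ are independent, then $(\mu_2,\nu_2)=(\mu,\nu)$ because $\phi$ is an involution.

Conversely, let $\mu_p$ and $\nu_p$ be the images of $\mu$ and $\nu$ under isometries $\iota_1$ and $\iota_2$. Fix a regular partition $\mathcal P$. Attach $\mathcal P$ to $\mu_k$ and $\nu_k$ for $k<p$, and attach $\iota_1\mathcal P$ to $\mu_p$ and $\iota_2\mathcal P$ to $\nu_p$. For $(X,Y)\sim\mu_k\otimes\nu_k$ and the attached partitions put
$$
\Psi_k(t)=\mathbb P(\pi(K_X)>t)+\mathbb P(\pi(K_Y)>t),\qquad R^{(k)}_\eps=R_\eps(X|K_X)+R_\eps(Y|K_Y).
$$
Then $\Psi_p=\Psi_0$ and $R_\eps^{(p)}=R_\eps^{(0)}$. For nonnegative $A,B$ with $A-B$ integrable, Fubini's theorem gives $\E(A-B)=\int_0^\infty[\mathbb P(A>t)-\mathbb P(B>t)]\,dt$, with absolute convergence. So the quantity $\Delta_\eps$ for the step from $k$ to $k+1$ equals
$$
\int_0^\infty\left(\Psi_{k+1}(t)-\Psi_k(t)\right)dt+R_\eps^{(k+1)}-R_\eps^{(k)} .
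$$
These $p$ quantities add up to zero for every $\eps$. By Proposition \ref{prod}, the mutual informations created at the $p$ steps have sum at most $0$. In particular $\MI(U;V)=0$. \qed

\section{{\bf PROOF OF THE CHARACTERIZATION}}

We now prove Theorem \ref{char}. Assume \eqref{pair} and let $g\in\Omega_+$ solve $gbg=a$. By \eqref{direct}, $U\eqd gXg$ and $V\eqd g^{-1}Yg^{-1}$, and \eqref{log} holds. Thus (i) implies (ii). Clearly (ii) implies (iii), and (iii) implies (iv) by Theorem \ref{main}. For $r=1$, $\beta>0$ and non-Dirac laws, the implication from (iv) to (i) is \cite[Theorem 2.2]{LW24}.

It remains to show that (iv) implies (i) when $\mu$ or $\nu$ is non-singular. This takes four steps and does not use Theorem \ref{old}. Under (iv), the pairs $(X,Y)$ and $(U,V)$ play symmetric roles.

\subsection{The densities exist and are positive and smooth.}
Let $s_W$ be the mass of the singular part of the law of $W$. The partial maps preserve absolute continuity, so $s_U,s_V\le s_Xs_Y$ and $s_X,s_Y\le s_Us_V$. Hence $s_Xs_Y\le(s_Xs_Y)^4$. Since $s_Xs_Y<1$, all four masses vanish. The densities $\mathfrak f_W$ with respect to $m$ therefore satisfy
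\begin{equation}\label{dens}
\mathfrak f_X(x)\,\mathfrak f_Y(y)=\mathfrak f_U(u)\,\mathfrak f_V(v)\quad\text{a.e.}
\end{equation}

Let $O_W$ be the open set of points near which $\mathfrak f_W$ is a.e.\ bounded below by a positive constant. Near any $(x_0,y_0)$, with image $(u_0,v_0)$, we can solve for $y=y(x,u)$. For small $\delta$ and a.e.\ $u$ within $\delta$ of $u_0$,
\begin{equation}\label{below}
\mathfrak f_U(u)\ge C^{-1}\int_{d(x,x_0)<\delta}\mathfrak f_X(x)\,\mathfrak f_Y(y(x,u))\,m(dx).
\end{equation}
Here $x\mapsto y(x,u)$ is uniformly bi-Lipschitz, with values within $C\delta$ of $y_0$. Take for $x_0,y_0$ density points of $\{\mathfrak f_X>\theta\}$ and $\{\mathfrak f_Y>\theta\}$, with $\theta>0$ small. For small $\delta$ the integrand exceeds $\theta^2$ on half of the ball, so $u_0\in O_U$. By symmetry all four sets $O_W$ are nonempty.

Next take $x_0\in\operatorname{supp}\mu$ and $y_0\in O_Y$. Then \eqref{below} gives $u_0\in O_U$, and likewise $v_0\in O_V$. The same argument from $(u_0,v_0)$ gives $x_0\in O_X$. So $O_X=\operatorname{supp}\mu$ is open and closed, and equals $\Omega_+$. The same holds for $Y,U,V$.

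The functions $\g_W=\log\mathfrak f_W$ are thus locally integrable, and \eqref{dens} becomes
\begin{equation}\label{fe}
\g_X(x)+\g_Y(y)=\g_U(u)+\g_V(v).
\end{equation}
Integrate \eqref{fe} in $y$ against a smooth function of small support and integral one. Substitute $u$ for $y$ in the term $\g_U$, and $v$ for $y$ in the term $\g_V$. The result shows that $\g_X$ agrees a.e.\ with a smooth function. By symmetry we may take all four functions smooth, and then \eqref{fe} holds everywhere.

By \eqref{cons}, equation \eqref{fe} has the following solutions, for any $\lambda\in\mathbb R$ and $a,b\in\Omega$:
\begin{equation}\label{sol}
\begin{aligned}
\g_X&=\lambda\log\det x-\alpha\langle a,x\rangle-\langle b,x^{-1}\rangle,&
\g_Y&=\lambda\log\det y-\beta\langle b,y\rangle-\langle a,y^{-1}\rangle,\\
\g_U&=\lambda\log\det u-\alpha\langle b,u\rangle-\langle a,u^{-1}\rangle,&
\g_V&=\lambda\log\det v-\beta\langle a,v\rangle-\langle b,v^{-1}\rangle.
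\end{aligned}
\end{equation}
We show that, up to additive constants, there are no others.

\subsection{The equation for $r=1$.}
Put $P(\xi)=\frac{d}{d\xi}\g_X(e^\xi)$ and $Q(\eta)=\frac{d}{d\eta}\g_Y(e^\eta)$. Let $c(w)\in(0,1)$ be the derivative of $\log\frac{1+\alpha e^w}{1+\beta e^w}$. Differentiating \eqref{fe} in $\log u$ and in $\log v$ gives
$$
c(1+c)Q'(\eta)-c(1-c)P'(\xi)+c'\,(Q(\eta)-P(\xi))=0,\qquad c=c(\xi+\eta).
$$
For $\xi=0$ this is a first order linear equation for $Q$, and for $\eta=0$ it is one for $P$. So $(P,Q)$ is determined by $P(0)$, $P'(0)$ and $Q(0)$. The family \eqref{sol} already gives a three-dimensional space of pairs $(P,Q)$, hence all of them. After subtracting the matching solution, $\g_U(u)+\g_V(v)$ is constant, and so is each term.

\subsection{The equation for any $r$.}
Fix an invertible $g$ and restrict \eqref{fe} to $x=g\diag(x_i)g^T$ and $y=g^{-T}\diag(y_i)g^{-1}$. We call the set of such $x$ a \emph{flat}. Any two points of $\Omega_+$ lie in a common flat.

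With all coordinates but the $i$th fixed, we have the equation for $r=1$. Its coefficients $\lambda_i,a_i,b_i$ can be read from $\g_X$, so they are functions of $(x_j)_{j\ne i}$. They can also be read from $\g_U$, so they are functions of $(u_j)_{j\ne i}$. Since $(x_j,y_j)\mapsto(x_j,u_j)$ is a local diffeomorphism, they are constant. Thus on each flat
\begin{equation}\label{flat}
\g_X=\mathrm{const}+\sum_i\left(\lambda_i\log x_i-\alpha a_ix_i-b_i/x_i\right).
\end{equation}

Let $-\alpha\mathfrak a(x)$ and $-\mathfrak b(x)$ be the coefficients of $\rho$ and $1/\rho$ when $\rho\mapsto\g_X(\rho x)$ is written in the basis $1,\log\rho,\rho,1/\rho$. On each flat, $\mathfrak a=\sum a_ix_i$ and $\mathfrak b=\sum b_i/x_i$. So $\mathfrak a(x)$ and $\mathfrak b(x^{-1})$ are additive and positively homogeneous on $\Omega_+$. Hence $\mathfrak a(x)=\langle a,x\rangle$ and $\mathfrak b(x)=\langle b,x^{-1}\rangle$ for some $a,b\in\Omega$.

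The function $\mathfrak c=\g_X+\alpha\mathfrak a+\mathfrak b$ is affine in $(\log x_i)$ on each flat. Normalize it by $\mathfrak c(I)=0$. A flat through $w$ and $x$ gives $\mathfrak c(wx^{-1}w)=2\mathfrak c(w)-\mathfrak c(x)$. Therefore $\mathfrak c(x^{-1})=-\mathfrak c(x)$ and $\mathfrak c(wxw)=\mathfrak c(x)+2\mathfrak c(w)$ for $w,x\in\Omega_+$. Positive definite matrices generate $GL_r^+(\mathbb R)$. So for $g$ in this group, $\mathfrak c(gxg^T)-\mathfrak c(x)$ does not depend on $x$, and it defines a continuous homomorphism into $\mathbb R$. Such a homomorphism is a multiple of $\log\det g$, whence $\mathfrak c=\lambda\log\det$.

Thus $\g_X$ is as in \eqref{sol}. After subtracting \eqref{sol}, all coefficients in \eqref{flat} vanish. The other three functions are then constant on each flat, hence constant.

\subsection{Positivity of $a$ and $b$.}
Suppose that $(\det x)^\lambda e^{-\langle a,x\rangle-\langle b,x^{-1}\rangle}$ is $m$-integrable and $a\notin\Omega_+$. We claim that $\lambda<0$. Take a unit eigenvector $w$ of $a$ with eigenvalue $\le0$, and $g=I+(\rho-1)ww^T$ with $\rho\to\infty$. Then $gag\le a$, and $g^{-1}$ stays bounded. For a fixed ball $B$, the integral over $gBg$ is therefore at least $\rho^{2\lambda}/C$. It tends to $0$, since $gBg$ leaves every compact set. This proves the claim.

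If $a\notin\Omega_+$ in \eqref{sol}, the claim applied to the densities of $X$ and $U^{-1}$ gives both $\lambda<0$ and $\lambda>0$. So $a\in\Omega_+$. The densities of $U$ and $X^{-1}$ give $b\in\Omega_+$ in the same way. This proves \eqref{pair} and Theorem \ref{char}. \qed

\section{{\bf BIBLIOGRAPHICAL COMMENTS AND OPEN PROBLEMS}}

Equalities in law characterize the GIG distribution in the continued fraction theorems of Letac and Seshadri \cite{LS} and, on symmetric cones, of Bernadac \cite{Ber}. There the law of one input is prescribed to be gamma or Wishart. Here both laws are unknown, and one equality in law is not enough. Indeed, let $\beta>0$ and let $\nu$ be absolutely continuous with compact support. Since $\frac\beta\alpha y\le u\le y$, the Feller chain $x\mapsto u(x,Y)$ lives on a compact set and has a stationary law $\mu$. Then $U\eqd X$, but $U$ and $V$ are dependent by Theorem \ref{char}.

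\bigskip
The closest use of entropy that we know of is by Itoh \cite{Itoh}. He considers a Boltzmann equation whose collisions are given by the scalar Matsumoto-Yor map ($r=1$, $\beta=0$), derives an $H$-theorem for densities, and identifies the positive $C^2$ equilibria. Entropy proofs of the classical central limit theorem go back to Linnik, see Barron \cite{Bar}. The functional $R_\eps$ is the Lagrangian form of Shannon's rate-distortion function; for singular laws see \cite{KD,KPRH}. The gradient identities in Lemma \ref{local} imitate the covariance computation in the Kac-Bernstein theorem. Smoothing a functional equation by integration is a standard device, see \cite{Jar}. The splitting of $\g_X$ along rays is borrowed from \cite{Kol,LPW}.

\bigskip
The following questions are not settled here.
\begin{enumerate}
\item For $r\ge2$ some non-degeneracy is needed in Theorem \ref{char}, as diagonal matrices with independent GIG entries show. Theorem \ref{main} reduces the problem on marginals for singular laws to the problem on independence raised in \cite{LPW}. We do not describe the singular solutions.
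\item For $\beta=0$ we do not know whether \eqref{log} can be dropped from Theorem \ref{main}. The implication from (iv) to (i) in Theorem \ref{char} does not use it.
\item Theorem \ref{clt} gives no rate. It also says nothing about weak convergence when all iterates are singular, for instance when $\mu$ and $\nu$ are discrete.
\end{enumerate}

\appendix
\section{{\bf Proof of Theorem \ref{clt}}}

Non-singularity of some iterate is clearly necessary, so assume it. We find a subsequence that converges to an MGIG pair, show that it loses no energy and converges in total variation, and then show that the whole sequence follows it.

Put $\en_\alpha(x)=\tr(\alpha x+x^{-1})$, and define $\en_\beta$ likewise. By \eqref{cons},
\begin{equation}\label{en}
\en_\alpha(x)-\en_\beta(v)=\en_\alpha(u)-\en_\beta(y)\ge0 .
\end{equation}
So the energy $\mathcal E=\int\en_\alpha\,d\mu_k+\int\en_\beta\,d\nu_k$ does not depend on $k$. By \eqref{cons} and $\det(uv)=\det(xy)$, the three expectations in the theorem are the same for all even $k$.

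\subsection{Entropy of the regular parts.}
Let $h$ denote differential entropy with respect to $m$. For a law $\rho$ of finite energy,
\begin{equation}\label{hD}
h(\rho)=\int\tr(x+x^{-1})\,d\rho-D\left(\rho\,\|\,\MGIG(0,I,I)\right)+\mathrm{const}.
\end{equation}
If one law is non-singular at some step, both are at the next. So for some $k$ we can write
\begin{equation}\label{dec}
\mu_k=(1-\omega_k)\mu_k'+\omega_k\mu_k'',\qquad \nu_k=(1-\omega_k)\nu_k'+\omega_k\nu_k'',
\end{equation}
with $0<\omega_k<1$ and with probability laws $\mu_k',\nu_k'$ of finite entropy. Continue \eqref{dec} to later steps by putting $\omega_{k+1}=\omega_k^2$ and $(\mu_{k+1}'',\nu_{k+1}'')=T(\mu_k'',\nu_k'')$. The laws $\mu_{k+1}',\nu_{k+1}'$ are then mixtures of the outputs of the other three products. Let $h_k=h(\mu_k')+h(\nu_k')$.

The product $\mu_k'\otimes\nu_k'$ has weight $(1-\omega_k)^2$. Under it, $h(U)+h(V)=h_k+J_k$, where $J_k=\MI(U;V)$.

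The product $\mu_k'\otimes\nu_k''$ has weight $\omega_k(1-\omega_k)$. Condition on $Y$ and use injectivity of the partial maps. By \eqref{diff}, the logarithms of their Jacobians are bounded in modulus by $C(1+d(I,x)+d(I,y))$. We have $d(I,y)\le\sqrt r\log\tr(y+y^{-1})$, and $\nu_k''$ has energy at most $\mathcal E/\omega_k$. Jensen's inequality then gives
$$
h(U)+h(V)\ge2h(\mu_k')-C-C\log(1/\omega_k).
$$
The product $\mu_k''\otimes\nu_k'$ is symmetric. By concavity of $h$,
\begin{equation}\label{H}
h_{k+1}\ge h_k+\frac{1-\omega_k}{1+\omega_k}\,J_k-C\sqrt{\omega_k},
\end{equation}
where $C$ depends on the laws only through $\mathcal E$ and an upper bound less than $1$ for the initial $\omega_k$.

By \eqref{hD}, $h(\mu_k')$ and $h(\nu_k')$ are bounded above. By \eqref{H} they are also bounded below, and $\sum J_k<\infty$. By \eqref{hD} again, the densities of $\mu_k',\nu_k'$ are weakly precompact in $L^1(m)$.

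Let $P_k=\mu_k\otimes\nu_k$, let $Q_k$ be the image of $\mu_{k+1}\otimes\nu_{k+1}$ under $\phi$, and put $\zeta_k=\int(\sqrt{dP_k}-\sqrt{dQ_k})^2$. The squared Hellinger distance is bounded by the relative entropy and by the $L^1$ distance. So $\zeta_k\le C(J_k+\omega_k)$ and $\sum\zeta_k<\infty$.

We can therefore fix a subsequence of even $k$ along which
$$
k\zeta_k\to0
$$
and the densities of $\mu_k',\nu_k',\mu_{k+1}',\nu_{k+1}'$ converge weakly in $L^1$. Call the limit laws $\gamma_X,\gamma_Y,\gamma_U,\gamma_V$. The map $\phi$ carries $\gamma=\gamma_X\otimes\gamma_Y$ to $\gamma_U\otimes\gamma_V$. By Theorem \ref{char}, these laws are given by \eqref{pair} and \eqref{direct}. In the next two parts $k$ runs along this subsequence.

\subsection{No energy is lost.}
For large $\Lambda$ put
\begin{align*}
B_1&=\{\Lambda I<y^{-1}<(\Lambda+1)I\},&B_1'&=\{\langle a,u^{-1}\rangle\ge\Lambda(\tr a+\kappa)\},\\
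B_2&=\{\Lambda I<y<(\Lambda+1)I\},&B_2'&=\{\alpha\langle b,u\rangle\ge\Lambda(\beta\tr b+\kappa)\}.
\end{align*}
Let $S_1=\{\|x\|\ge\Lambda\}$ and $S_2=\{\|x^{-1}\|\ge\Lambda\}$, in the operator norm. For $(x,y)\in S_1\times B_1$, the matrix $(x^{-1}+\beta y)^{-1}$ has an eigenvalue at least $\Lambda/(1+\beta)$. For $(x,y)\in S_2\times B_2$, the matrix $(y^{-1}+\alpha x)^{-1}$ has an eigenvalue at least $\Lambda/(1+\alpha)$. By \eqref{cons}, there is thus $\kappa>0$, independent of $\Lambda$, such that $(x,y)\in S_i\times B_i$ implies $u\in B_i'$.

From the explicit density, $\gamma_Y(B_1)\ge e^{-\Lambda\tr a-o(\Lambda)}$ and $\gamma_Y(B_2)\ge e^{-\Lambda\beta\tr b-o(\Lambda)}$. Under $\gamma_U$, both $\langle a,u^{-1}\rangle$ and $\alpha\langle b,u\rangle$ have exponential moments of every order less than $1$. So we can fix $\Lambda$ with $\gamma_U(B_i')<\gamma_Y(B_i)/8$. For large $k$ we then have $\mu_{k+1}(B_i')\le\nu_k(B_i)/8$ and $\nu_k(B_i)\ge1/C$.

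For $y\in B_1\cup B_2$, $\en_\alpha(u)$ is bounded by a constant $t_0$, because $\frac\beta\alpha y\le u\le y$. By \eqref{en},
$$
E_i=\{x\in S_i,\ \en_\alpha(x)>t,\ y\in B_i\}\subset\{u\in B_i',\ \en_\beta(v)>t-t_0\}.
$$
Use $P_k(E_i)\le2Q_k(E_i)+2\zeta_k$, divide by $\nu_k(B_i)$, and sum over $i$. For $t$ so large that $\{\en_\alpha>t\}\subset S_1\cup S_2$, this gives
$$
\mu_k(\en_\alpha>t)\le\tfrac12\nu_{k+1}(\en_\beta>t-t_0)+C\zeta_k\le\tfrac12\mu_k(\en_\alpha>t-t_0)+C\zeta_k,
$$
the last step by \eqref{en}. Exchanging the two pairs gives in the same way
$$
\nu_k(\en_\beta>t)\le\mu_{k+1}(\en_\alpha>t)\le\tfrac12\nu_k(\en_\beta>t-t_0)+C\zeta_k,
$$
after enlarging $t_0$ if necessary. By iteration,
\begin{equation}\label{tail}
\mu_k(\en_\alpha>t)+\nu_k(\en_\beta>t)\le Ce^{-t/C}+C\zeta_k,\qquad t\ge0 .
\end{equation}

For very large $t$ we use $\psi_t(w)=w^2/(w+t)$, $w\ge0$. It is convex, with $\psi_t(0)=0$ and $\psi_t''\le2/t$. So
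$$
\psi_t(w)+\psi_t(w')\le\psi_t(w+w')\le\psi_t(w)+\psi_t(w')+2ww'/t .
$$
By \eqref{en} and independence, $\Sigma_k(t)=\int\psi_t(\en_\alpha)\,d\mu_k+\int\psi_t(\en_\beta)\,d\nu_k$ grows by at most $2\mathcal E^2/t$ at each step. The energy carried by values above $t=Mk$ is at most
$$
2\Sigma_k(Mk)\le2\Sigma_0(Mk)+4\mathcal E^2/M,
$$
which tends to $0$ as $M\to\infty$, uniformly in $k\ge1$. Below $Mk$, integrate \eqref{tail} and use $k\zeta_k\to0$. It follows that the energies are uniformly integrable along the subsequence. Hence $\gamma$ has the three expectations stated in the theorem.

\subsection{Convergence of the subsequence in total variation.}
In this part $(X,Y)\sim\gamma$. Let $G_X,G_Y,G_U,G_V$ be the densities of $\mu_k',\nu_k',\mu_{k+1}',\nu_{k+1}'$ with respect to their limits, each regarded as a function of its own variable. They are uniformly integrable and tend weakly to $1$, and $\E|G_XG_Y-G_UG_V|\to0$.

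The pair $(U,Y)$ has a density, so conditional expectation given $U$ acts on functions of $Y$ as an integral operator. By dominated convergence it maps bounded subsets of $L^\infty$ to precompact subsets of $L^1$. By uniform integrability, $\E(G_Y|U)\to1$ in $L^1$. The same holds for any two of the four variables.

Let $\chi(w)=w/(1+w)$ and $\chi_W=\chi(G_W)$. Direct computation gives
$$
(\chi_X-\chi_U)^2\le\chi_U-\chi_X+\chi'(G_U)(G_X-G_U).
$$
Multiply by $G_Y$ and take expectations. Since $\chi'(w)$ and $w\chi'(w)$ are bounded, both $\E\,\chi'(G_U)G_XG_Y$ and $\E\,\chi'(G_U)G_UG_Y$ equal $\E\,\chi'(G_U)G_U+o(1)$. So
$$
0\le\E\,G_Y(\chi_X-\chi_U)^2\le\E\chi_U-\E\chi_X+o(1).
$$
Exchanging the pairs gives $0\le\E\chi_X-\E\chi_U+o(1)$. The same reasoning applies with $X$ and $Y$ exchanged. Thus
\begin{equation}\label{inv}
\E\,G_Y(\chi_X-\chi_U)^2\to0,\qquad \E\,G_X(\chi_Y-\chi_U)^2\to0 .
\end{equation}

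Fix $(x_0,y_0)$ and a small $\rho>0$, and write $B(\cdot,\cdot)$ for Euclidean balls. Near $(x_0,y_0)$ the relation $u=u(x,y)$ can be solved for each variable. With one variable fixed, the other two correspond in a uniformly bi-Lipschitz way. Call $y\in B(y_0,3\rho)$ \emph{good} if
$$
\int_{B(x_0,3\rho)}|\chi_X(x)-\chi_U(u(x,y))|\,dx\le\theta_k,
$$
and define good $x$ symmetrically. By \eqref{inv} we can let $\theta_k\to0$ so slowly that the points $y$ which are not good and have $G_Y\ge1/4$ form a set of measure $o(1)$, and likewise for $x$. By uniform integrability and weak convergence, $\{G_X\ge1/2\}\cap B(x_0,\rho)$ and $\{G_Y\ge1/2\}\cap B(y_0,\rho)$ have measure bounded below.

For a small constant $\kappa_0>0$, let $\mathcal A_Y(\eps)$ be the statement: there is a good $y_1\in B(y_0,\rho)$ such that good points fill all but a fraction $\kappa_0$ of $B(y_1,\eps)$. Define $\mathcal A_X(\eps)$ likewise. We claim that there is $\eps_0>0$ such that, for large $k$ and all $\eps\le\eps_0$, $\mathcal A_Y(\eps)$ implies both
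\begin{equation}\label{shift}
\int_{B(x_0,\rho)}|\chi_X(x+w)-\chi_X(x)|\,dx\le C\theta_k\qquad(|w|\le2\eps)
\end{equation}
and $\mathcal A_X(2\eps)$.

To prove this, let $c_0$ be a small constant, $x\in B(x_0,2\rho)$ and $|w|\le c_0\eps$. Put $u_1=u(x,y_1)$ and $u_2=u(x+w,y_1)$. For $x'\in B(x,c_0\eps)$, the solutions $y$ of $u(x',y)=u_1$ and of $u(x',y)=u_2$ lie in $B(y_1,\eps)$. If $\kappa_0$ is small, both are good for at least half of these $x'$. Averaging the triangle inequality over such $x'$ gives
$$
|\chi_U(u_1)-\chi_U(u_2)|\le\frac C{\eps^n}\sum_{i=1,2}\int_{\text{good }y\in B(y_1,\eps)}|\chi_U(u_i)-\chi_X(x(u_i,y))|\,dy .
$$
Integrate over $x$ and, for fixed $y$, take $x(u_i,y)$ as the new variable. The result is at most $C\theta_k$. Since $y_1$ is good, \eqref{shift} follows on $B(x_0,2\rho)$ for $|w|\le c_0\eps$. Adding a bounded number of such shifts gives \eqref{shift} as stated.

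By \eqref{shift} and Markov's inequality, all points $x_1\in B(x_0,\rho)$ with $G_X(x_1)\ge1/2$, outside a set of measure $o(1)$ uniformly in $\eps$, have three properties:
\begin{itemize}
\item $x_1$ is good;
\item $G_X\ge1/4$ on all but a fraction $\kappa_0/2$ of $B(x_1,2\eps)$;
\item the points that are not good and have $G_X\ge1/4$ fill at most a fraction $\kappa_0/2$ of that ball.
\end{itemize}
This gives $\mathcal A_X(2\eps)$ and proves the claim.

By symmetry $\mathcal A_X(\eps)$ implies $\mathcal A_Y(2\eps)$. For each large $k$, Lebesgue's density theorem gives $\mathcal A_Y(\eps)$ for all sufficiently small $\eps$. By induction on the scale, $\mathcal A_Y(\eps_0)$ holds, and so does \eqref{shift} with $\eps=\eps_0$. Thus, on a fixed neighbourhood of $x_0$, $\chi_X$ is within $o(1)$ of a constant in $L^1$. Since $G_X$ is uniformly integrable with weak limit $1$, it tends to $1$ in measure there. As $x_0$ is arbitrary, $G_X\to1$ in $L^1$, and likewise $G_Y\to1$. Hence $P_k\to\gamma$ in total variation along the subsequence.

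\subsection{Convergence of the whole sequence.}
Let $e^{-\Phi}$ be the density of $\gamma$ with respect to $m\otimes m$, and put $h_*=\int\Phi\,d\gamma$. The function $\Phi$ is bounded below. It is an affine function of $\alpha x+y^{-1}$, $x^{-1}+\beta y$ and $\log\det(xy)$. Since no energy is lost, $\int\Phi\,dP_j=h_*$ for every even $j$.

Given a small $\omega>0$, choose an even $k$ for which $\mu_k\wedge\gamma_X$ and $\nu_k\wedge\gamma_Y$ have mass at least $1-\omega$. Start the decomposition \eqref{dec} afresh at this $k$, with
$$
\omega_k=\omega,\qquad(1-\omega)\mu_k'\le\gamma_X,\qquad(1-\omega)\nu_k'\le\gamma_Y .
$$
For even $j\ge k$ put $P_j'=\mu_j'\otimes\nu_j'$. Then
$$
D(P_j'\|\gamma)=\int\Phi\,dP_j'-h_j .
$$
Since $P_k'\le(1-\omega)^{-2}\gamma$, this identity gives $h_k\to h_*$ as $\omega\to0$. By \eqref{H}, $h_j\ge h_k-C\sqrt\omega$ for all $j\ge k$. Since $\Phi$ is bounded below and $\omega_j\to0$, we have $\limsup_j\int\Phi\,dP_j'\le h_*$. Therefore
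$$
\limsup_{j\text{ even}}D(P_j'\|\gamma)\le h_*-h_k+C\sqrt\omega,
$$
and the right-hand side tends to $0$ with $\omega$. The total variation distance between $P_j$ and $P_j'$ is at most $2\omega_j$. By Pinsker's inequality, $P_j\to\gamma$ in total variation along all even $j$. \qed

\end{document}
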